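\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of a $\sqrt{k}$ bound for graphs without a $2k$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a $C_{2k}$-free graph on $n$ vertices has at most
$8\sqrt{2k}\cdot n^{1+1/k}+250k^3n$ edges. This implies the theorem of Bukh and Jiang,
and removes the logarithmic factor from their bound and from its refinement by He.
\end{abstract}

\textsc{MSC classes}: 05C35, 05C38

\section*{Introduction}
The Tur\'an number $\ex(n,F)$ is the maximum size of an $F$-free graph of order $n$.
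Even cycles are among the most studied bipartite choices of $F$; the survey
\cite{furedi_simonovits} gives their history. Throughout the paper, $k\geq 2$ is an integer.

Bondy and Simonovits \cite{bondy_simonovits} published the first proof that
$\ex(n,C_{2k})=O_k(n^{1+1/k})$, with a leading coefficient linear in $k$. Verstra\"ete
\cite{verstraete} lowered the coefficient to $8(k-1)$, and Pikhurko \cite{pikhurko} to $k-1$.
The first sublinear coefficient is due to Bukh and Jiang \cite{bukh_jiang}, who proved that
\begin{equation}\label{eq:bj}
  \ex(n,C_{2k})\leq 80\sqrt{k}\log k\cdot n^{1+1/k}+10k^2n
  \qquad\text{for }n\geq (2k)^{8k^2}.
\end{equation}
By refining their argument, He \cite{he} obtained the coefficient $16\sqrt{5}\sqrt{k\log k}+o(1)$,
which is the best dependence on $k$ that we know of in the literature. We give a simpler proof
of \eqref{eq:bj}, which also yields a stronger bound.

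\begin{maintheorem}
For all $k\geq 2$ and $n\geq 1$,
\[
  \ex(n,C_{2k})\leq 8\sqrt{2k}\cdot n^{1+1/k}+250k^3n.
\]
In particular, $\ex(n,C_{2k})\leq 12\sqrt{k}\cdot n^{1+1/k}$ whenever $n\geq (2k)^{8k}$.
\end{maintheorem}

The second assertion follows from the first, because $8\sqrt2<11.5$ and, in that range,
$n^{1/k}\geq(2k)^8\geq 500k^3$. Since $12<80\log 2$, it implies \eqref{eq:bj} for every $k\geq 2$.

The order $\sqrt{k}$ is a known barrier. In an addendum to \cite{bukh_jiang}, Bukh, Jiang and Ma
observe that a coefficient $o(\sqrt{k})$ would improve on the basic counting bound for unbalanced
bipartite graphs of girth greater than $2k$. We have nothing to add on whether the exponent
$1+1/k$ is correct; it is known to be so for $k=2,3,5$ (see \cite{furedi_simonovits}).

\paragraph{Proof method and organization of the paper}
Like the proofs just mentioned, ours bounds from below the growth of the levels of a
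breadth-first search. Pikhurko's argument loses a factor of about $k$ at every level. The idea
of losing it only once in two levels comes from \cite{bukh_jiang}. There, and in \cite{he}, it is
carried out by controlling the maximum degree, iterating to find a three-layer subgraph with
suitable degrees, and embedding in that subgraph a specially placed cycle with a chord.

We need none of these steps. Instead, we discard some edges before the search begins. Call a
bipartite graph \emph{thin} if, in one of its two parts, no three vertices have $30k$ common
neighbors. In a thin graph the levels lose factors of $2$ and $k$ alternately, and one sees this
by building a path greedily between two adjacent levels. The outcome is the following.

\begin{theorem}\label{thm:thin}
A thin $C_{2k}$-free bipartite graph on $n$ vertices has at most
$\sqrt{2k}\cdot n^{1+1/k}+31k^3n$ edges.
\end{theorem}

The new ingredient is that thinness costs only a factor independent of $k$.

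\begin{lemma}\label{lem:quarter}
Every $C_{2k}$-free bipartite graph $G$ has a thin subgraph with at least $e(G)/4$ edges.
\end{lemma}

To deduce the Main Theorem, take a largest cut of a $C_{2k}$-free graph, which keeps at least half
of the edges. Then apply Lemma~\ref{lem:quarter}, followed by Theorem~\ref{thm:thin}. The original
graph has at most $8$ times as many edges as Theorem~\ref{thm:thin} allows.

The closest precursor of Lemma~\ref{lem:quarter} is the theorem of K\"uhn and Osthus
\cite{kuhn_osthus} that a $C_{2k}$-free bipartite graph $G$ has a $C_4$-free subgraph with at least
$e(G)/(k-1)$ edges. Gr\'osz, Methuku and Tompkins \cite{gmt} reproved that theorem by gluing $4$-cycles
into a ladder whose boundary is a $2k$-cycle, and we borrow their ladder. The graphs $K_{k-1,m}$ show that the
factor $k-1$ is necessary there. We avoid it by asking for less, and on one side only.
The way we close a cycle through two branches of the search tree is standard; see
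\cite{verstraete,pikhurko}. No result from these papers is assumed.

Lemma~\ref{lem:quarter} is proved in Section~\ref{sec:thin}. In Section~\ref{sec:levels} we bound the
number of edges between adjacent levels, and in Section~\ref{sec:final} we derive
Theorem~\ref{thm:thin}.

\section{Thin subgraphs}\label{sec:thin}
Let $G$ be a bipartite graph with parts $X$ and $Y$. A \emph{block} is a copy of $K_{3,30k}$
in $G$, and its \emph{core} is its side with three vertices. We speak of an \emph{$X$-block} or a
\emph{$Y$-block} according to which part contains the core. A subgraph with no $X$-block is thin,
and so is a subgraph with no $Y$-block. We show that if many edges lie in blocks of both kinds,
then we can grow a cycle two vertices at a time by using the two kinds in turn.

\begin{proof}[Proof of Lemma~\ref{lem:quarter}]
Let $\mathcal{X}$ be a maximal family of edge-disjoint $X$-blocks. Let $\mathcal{Y}$ be a maximal
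family of edge-disjoint $Y$-blocks that use only edges covered by $\mathcal{X}$. Partition
$E(G)$ into the set $E_0$ of edges covered by neither family, the set $E_1$ of edges covered by
$\mathcal{X}$ only, and the set $E_2$ of edges covered by both. By maximality, $E_0$ contains no
$X$-block and $E_1$ contains no $Y$-block. So we are done unless $\abs{E_0}$ and $\abs{E_1}$ are
both less than $e(G)/4$. We assume this, and find a $2k$-cycle.

We have $\abs{E_2}>e(G)/2>2\abs{E_1}$. As a block has $90k$ edges,
\begin{equation}\label{eq:count}
  \abs{\mathcal{X}}+\abs{\mathcal{Y}}=\frac{\abs{E_1}+2\abs{E_2}}{90k}<\frac{\abs{E_2}}{36k}.
\end{equation}
From now on, ``block'' means a member of $\mathcal{X}\cup\mathcal{Y}$. Declare the edges of $E_2$
\emph{live}. As long as some block has between $1$ and $36k$ live edges, kill those edges. No block
is treated twice, so by \eqref{eq:count} some edge survives. At the end, each live edge lies in one
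$X$-block and one $Y$-block, and each of these two blocks has more than $36k$ live edges.

We prove the following by induction on $j=1,\dotsc,k$.
\begin{quote}
There are a cycle $C$ of length $2j$, a live edge $uv$ of $C$, and a block $Q$ containing the edge $uv$,
such that the core of $Q$ meets $C$ exactly in $u$.
\end{quote}
For $j=1$ we take any live edge, regarded as a cycle of length $2$ that traverses it twice, together
with its $X$-block.

Suppose $C$, $uv$ and $Q$ are given, and $j<k$. Say that $u\in X$; the case $u\in Y$ is the same with
$X$ and $Y$ exchanged. Of the more than $36k$ live edges of $Q$, at most $30k$ contain $u$. Hence one of
the other two vertices of the core, say $u'$, lies in more than $3k$ live edges of $Q$. Note that
$u'\notin C$.

Consider the $Y$-blocks that contain these edges. Each of them has exactly three edges at $u'$, namely
those from $u'$ to its core. So there are more than $k$ of these blocks and, as they are edge-disjoint, their cores
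are pairwise disjoint. Since $C$ has only $j<k$ vertices in $Y$, one of these blocks, say $Q'$, has a core
disjoint from~$C$.

Let $u'v'$ be a live edge common to $Q$ and $Q'$. Then $v'$ is in the core of $Q'$, and so $v'\notin C$.
The block $Q$ is complete bipartite and contains $u,u',v,v'$. We may therefore replace the edge $uv$ of
$C$ by the path $uv'u'v$.
\begin{center}
\begin{tikzpicture}
\draw (0,1) -- (-2,1) arc (90:270:0.5) -- (0,0);
\draw[dashed] (0,1) -- (0,0);
\draw[very thick] (0,1) -- (1.5,1) -- (1.5,0) -- (0,0);
\fill (0,1) circle (2pt) node[above] {$u$};
\fill (0,0) circle (2pt) node[below] {$v$};
\fill (1.5,1) circle (2pt) node[above] {$v'$};
\fill (1.5,0) circle (2pt) node[below] {$u'$};
\node at (-1.2,0.5) {$C$};
\end{tikzpicture}
\end{center}
The new cycle has length $2j+2$ and contains the live edge $v'u'$ of $Q'$. The core of $Q'$ meets it
exactly in $v'$. This completes the induction, and the case $j=k$ gives a $2k$-cycle in~$G$, a contradiction.
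\end{proof}

\section{Adjacent levels}\label{sec:levels}
In this section $G$ is a $C_{2k}$-free bipartite graph with parts $X$ and $Y$, in which no three vertices
of $X$ have $30k$ common neighbors. Fix a root in $X$, and let the \emph{level} $V_i$ be the set of vertices
at distance $i$ from it. Thus $V_i\subset X$ for even $i$, and $V_i\subset Y$ for odd $i$. For each $i\geq 1$, join every
vertex of $V_i$ to one of its neighbors in $V_{i-1}$, and call the resulting rooted tree $T$. Put
\[
  L=15k^3,\qquad
  \beta_i=\begin{cases}2&\text{if $i$ is even},\\ k&\text{if $i$ is odd}.\end{cases}
\]

\begin{lemma}\label{lem:levels}
For $0\leq i\leq k-1$, we have $e(V_i,V_{i+1})\leq L\abs{V_i}+\beta_i\abs{V_{i+1}}$.
\end{lemma}
\begin{proof}
In the bipartite graph between $V_i$ and $V_{i+1}$, repeatedly delete a vertex of $V_i$ of degree at most $L$
or a vertex of $V_{i+1}$ of degree at most $\beta_i$. If the inequality fails, then some edge survives.
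Let $H$ be a component of what remains, with parts $A\subset V_i$ and $B\subset V_{i+1}$. Degrees and neighbors
are taken in $H$ for the rest of the proof. The vertices of $A$ have degree greater than $L$, and those of $B$
have degree greater than $\beta_i\geq 2$. In particular $\abs{A}\geq 3$.

Short paths in $H$ can be extended because of the following property.
\begin{equation}\label{eq:extend}\tag{$\star$}
\parbox{0.85\textwidth}{If $a\in U\subset A$ and $\abs{U}\leq k$, then at least $k$ neighbors of $a$ have a
neighbor outside $U$.}
\end{equation}
For odd $i$ this is clear, since every vertex of $B$ has more than $k$ neighbors. For even $i$ we have
$U\subset X$. A neighbor of $a$ with no neighbor outside $U$ is a common neighbor of $a$ and two other vertices
of $U$. There are at most $30k\binom{k-1}{2}\leq L-k$ such vertices, and \eqref{eq:extend} follows.

Let $y$ be the deepest common ancestor of $A$ in $T$, and say $y\in V_{i-h}$. Then $1\leq h\leq k-1$.
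Color each $a\in A$ by the child of $y$ that lies on the path in $T$ from $y$ to $a$. By the choice of $y$,
at least two colors occur. As $H$ is connected, some $b_0\in B$ has two neighbors $a'$ and $a''$ of different
colors. Let $a_1$ be a third neighbor of $b_0$.

Put $m=k-h$, so that $1\leq m\leq k-1$. We extend $b_0a_1$ to a path
\[
  b_0a_1b_1a_2\dotsb b_{m-1}a_m
\]
in $H$ that avoids $a'$ and $a''$. Suppose we have reached $a_j$, where $j<m$. The set
$U=\{a',a'',a_1,\dotsc,a_j\}$ has $j+2\leq k$ elements. By \eqref{eq:extend}, $a_j$ has a neighbor
$b_j\notin\{b_0,\dotsc,b_{j-1}\}$ that in turn has a neighbor $a_{j+1}\notin U$, and the path continues.

One of $a'$ and $a''$, say $a'$, differs in color from $a_m$. The path $a'b_0a_1\dotsb a_m$ has length $2m$
and lies in $V_i\cup V_{i+1}$. The path in $T$ from $a'$ to $a_m$ passes through $y$, has length $2h$, and has
all its inner vertices in the levels before $V_i$. Together they form a cycle of length $2m+2h=2k$,
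a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:thin}}\label{sec:final}
Put $d=\sqrt{2k}\cdot n^{1/k}+k$, and note that $d+2L+k\leq \sqrt{2k}\cdot n^{1/k}+31k^3$. If the theorem fails, then repeatedly
deleting vertices of degree at most $d+2L+k$ leaves a non-empty subgraph $G$ of minimum degree greater than
$d+2L+k$. This subgraph is still thin and $C_{2k}$-free, so we may name its parts and define its levels as in
Section~\ref{sec:levels}.

We show by induction that
\begin{equation}\label{eq:growth}
  \abs{V_{i+1}}\geq \frac{d}{\beta_i}\abs{V_i}\qquad\text{for }0\leq i\leq k-1.
\end{equation}
For $i=0$ this holds because the root has degree at least $d$. Let $i\geq 1$. Since $d\geq k\geq\beta_{i-1}$, the
induction hypothesis gives $\abs{V_{i-1}}\leq\abs{V_i}$. As $G$ is bipartite, all neighbors of $V_i$ lie in
$V_{i-1}\cup V_{i+1}$. Two applications of Lemma~\ref{lem:levels} give
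\begin{align*}
  (d+2L+k)\abs{V_i}&\leq e(V_{i-1},V_i)+e(V_i,V_{i+1})\\
  &\leq L\abs{V_{i-1}}+k\abs{V_i}+L\abs{V_i}+\beta_i\abs{V_{i+1}}\\
  &\leq (2L+k)\abs{V_i}+\beta_i\abs{V_{i+1}},
\end{align*}
which is \eqref{eq:growth}.

Finally, $\beta_0\beta_1\dotsb\beta_{k-1}=2^{\lceil k/2\rceil}k^{\lfloor k/2\rfloor}\leq(2k)^{k/2}$. Multiplying the
inequalities \eqref{eq:growth}, we obtain
\[
  \abs{V_k}\geq\left(\frac{d}{\sqrt{2k}}\right)^{k}>n,
\]
which is impossible. This proves Theorem~\ref{thm:thin}, and with it the Main Theorem.\qed

\end{document}
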